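# Testing the hoop conjecture with the Hod function beyond spherical symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hod's form of the hoop conjecture compares the circumference $C$ of a surface with the mass $M_H$ inside it, which is the total mass minus the exterior field energy. It has recently been checked for families of static spherical metrics. We remove spherical symmetry for static vacuum and Einstein–Maxwell exteriors. With no symmetry at all, every attractive, strictly convex equipotential satisfies $C>4\pi M_H$, with $C$ measured on its embedding diagram, and the constant is sharp. In axial symmetry convexity can be dropped, with $C$ the larger of the polar and equatorial circumferences. Equipotentials of any shape then satisfy $C>7.37M$ in vacuum and $C>2\pi M_H$ for $|Q|\le M$. The vacuum bound also holds for a wide class of attractive surfaces that are not equipotentials. For this class the best constant lies between $7.37$ and $\sqrt{32\pi}<4\pi$. Without attraction no positive constant works.

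## 1 Introduction

Thorne [1] conjectured that a mass $M$ is enclosed by a horizon once its circumference in every direction satisfies $C\lesssim4\pi M$. A static body without a horizon should therefore obey the opposite inequality. Charged bodies violate it if $M$ is the total mass [2], and Hod [3] proposed subtracting the field energy outside the hoop. We write $M_H$ for the resulting mass and call

$$H=\frac{C}{4\pi M_H}\tag{1}$$

the Hod function. Nandi et al. [4] showed that $H\le1$ detects the horizons of the spherical Fan–Wang metrics [5].

In spherical symmetry this test is an identity (Sec. 6), so the conjecture has independent content only for other shapes. Redmount [6] studied constraints on momentarily static axisymmetric bodies. Flanagan [7] discussed precise formulations and, as we recall, proved a bound for static oblate configurations. We could not consult [7] and claim no improvement of its constant for those bodies. Malec and Xie [8] treated nonspherical systems using the Brown–York mass. Croft, García-Moreno and Pani [9] recently tested rotating spheroids numerically.

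Here we prove lower bounds on $H$ for nonspherical static exteriors, with no assumption on the matter inside. A body whose Hod function lies below these bounds cannot have such an exterior. We know of no earlier hoop bound that covers axisymmetric equipotentials of every shape, or of a sharp bound on the Hod mass without symmetry.

Sec. 2 describes the exteriors. Sec. 3 proves the sharp bound without symmetry, and Sec. 4 the axisymmetric bounds. Sec. 5 constructs examples that limit any improvement. Sec. 6 returns to the spherical case, and Sec. 7 concludes. We use $G=c=1$.

## 2 Static exteriors and their Hod mass

An *exterior* is a metric $-N^2dt^2+g$ with an electrostatic potential $\Phi$. The spatial manifold is connected and orientable. It has one asymptotically flat end and a smooth compact connected boundary $\Sigma$. The lapse $N$ is positive up to and including $\Sigma$, so there is no horizon. With $\hat g=N^2g$, the Einstein–Maxwell equations are [10]

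$$\Delta N=\frac{|\nabla\Phi|^2}{N},\qquad \operatorname{div}\frac{\nabla\Phi}{N}=0,\qquad \widehat{\rm Ric}=\frac{2}{N^2}\,(dN\otimes dN-d\Phi\otimes d\Phi).\tag{2}$$

We assume $g_{ij}=\delta_{ij}+O(r^{-1})$, $N=1-M/r+O(r^{-2})$ and $\Phi=Q/r+O(r^{-2})$, with $M>0$. These expansions may be differentiated twice.

The Hod mass is $M$ minus the Killing energy of the exterior field:

$$M_H=M-\frac1{8\pi}\int\frac{|\nabla\Phi|^2}{N}\,dV.\tag{3}$$

It equals $M$ in vacuum, and it equals Hod's $M-Q^2/2R$ for a sphere of radius $R$.

Let $n$ be the unit normal of $\Sigma$ pointing into the exterior. We call $\Sigma$ *attractive* if $\partial_nN\ge0$. We call it *equipotential* if $N$ and $\Phi$ are constant on it. A subscript $0$ denotes such a constant value.

For an equipotential, (2) reduces to one harmonic function, as in Weyl's classical solutions [10]. Put $v=(1+\Phi^2-N^2)/2M$. By (2), $\operatorname{div}(N^{-1}\nabla v)=0$. Also $v$ is constant on $\Sigma$ and $v=1/r+O(r^{-2})$. The maximum principle gives $0<v\le v_0$ and $\Phi=Qv$, and Hopf's lemma gives $\nabla v\neq0$ on $\Sigma$. Integrating (3) by parts, we obtain

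$$N^2=1-2Mv+Q^2v^2,\qquad M_H=M-\frac{Q^2v_0}{2}=\frac{1-N_0^2}{2v_0}.\tag{4}$$

Define

$$\lambda=\int_0^v\frac{dv}{N^2},\qquad \sigma=M^2-Q^2,\qquad p=M-Q^2v,\qquad q=\frac1v-M .$$

Then (2) gives

$$\hat\Delta\lambda=0,\qquad \widehat{\rm Ric}=2\sigma\,d\lambda\otimes d\lambda,\tag{5}$$

and direct calculation gives

$$\frac{d\ln N}{d\lambda}=-p,\qquad -\frac{dq}{d\lambda}=q^2-\sigma=\frac{N^2}{v^2},\qquad q-p=\frac{N^2}{v},\qquad p^2-\sigma=Q^2N^2.\tag{6}$$

An equipotential is attractive exactly when $p_0\ge0$. In that case $M_H\ge M/2>0$, and so $N_0<1$. Attraction is automatic when $|Q|\le M$, because positivity of $N^2$ on $[0,v_0]$ then forces $v_0<1/M$.

## 3 Hod function (no symmetry, convex surfaces)

Let $A$ be the area of $\Sigma$, $\chi$ its Euler characteristic, and $B$ its shape operator in $g$. Put

$$\mathcal K=\frac1{4\pi}\int_\Sigma\det B\,dA .$$

A closed surface of positive Gauss curvature embeds isometrically in $\mathbb R^3$ as a convex surface, uniquely up to congruence [11]. For such a surface, let $C_E$ be the largest perimeter of the orthogonal shadows of this embedding diagram. It is the length of the shortest flexible hoop that passes over the diagram in every direction.

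**Theorem 1.** *Every attractive equipotential satisfies*

$$16\pi M_H^2\le(1-N_0^2)\left(\frac\chi2-\mathcal K\right)A.\tag{7}$$

*If $\Sigma$ is also strictly convex, meaning $B>0$, then it has positive Gauss curvature and*

$$\frac{C_E}{4\pi M_H}\ \ge\ \frac1{\sqrt{(1-N_0^2)(1-\mathcal K)}}\ >\ 1.\tag{8}$$

*Every attractive Reissner–Nordström sphere gives equality in (7) and in the first inequality of (8). The constant $4\pi$ is sharp.*

The first step of the proof is a divergence argument of the type introduced by Israel and Robinson [12]. Its vacuum form belongs to the family of inequalities of Agostiniani and Mazzieri [13]. For vacuum horizons, $A\ge16\pi M^2$ is the known "opposite Penrose inequality" [12, 14]. The new point is that convexity can replace the horizon condition, and that the mass which then appears is exactly $M_H$.

*Proof.* Derivatives and norms in this proof refer to $\hat g$. Put $w=|\nabla\lambda|$ and $w_\epsilon=\sqrt{w^2+\epsilon}$. Bochner's formula and (5) give

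$$w_\epsilon\Delta w_\epsilon+|\nabla w_\epsilon|^2=|\nabla^2\lambda|^2+2\sigma w^4 .$$

The Hessian of $\lambda$ is trace free, so the refined Kato inequality gives $|\nabla^2\lambda|^2\ge\frac32|\nabla w_\epsilon|^2$. For $X_\epsilon=\nabla w_\epsilon-2qw_\epsilon\nabla\lambda$, Eq. (6) therefore yields

$$\operatorname{div}X_\epsilon\ge\frac{|X_\epsilon|^2}{2w_\epsilon}+2\sigma w^2\left(\frac{w^2}{w_\epsilon}-w_\epsilon\right)\ge-2|\sigma|\sqrt\epsilon\,w^2 .$$

Integrate between $\Sigma$ and a large sphere. Since $w>0$ on both surfaces, we may let $\epsilon\to0$. Since $X_0=O(r^{-3})$, the outer flux vanishes as the sphere recedes. Hence the flux of $X_0$ through $\Sigma$ is nonpositive.

On $\Sigma$ we have $\nabla\lambda=-w\hat n$, and harmonicity gives $\partial_{\hat n}w=-w\operatorname{tr}\hat B$. Thus

$$\int_\Sigma w\operatorname{tr}\hat B\,d\hat A\ \ge\ 2q_0\int_\Sigma w^2\,d\hat A.\tag{9}$$

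The conformal change gives $\hat B=B/N_0+p_0w\,\mathrm{Id}$ and $d\hat A=N_0^2dA$. By (5), the Gauss equation reads

$$\hat K=\det\hat B-\sigma w^2=\frac{\det B}{N_0^2}+p_0w\operatorname{tr}\hat B-(p_0^2+\sigma)w^2.\tag{10}$$

Integrate (10), and use the Gauss–Bonnet theorem, (9) and $p_0\ge0$:

$$2\pi\chi-4\pi\mathcal K\ \ge\ (2p_0q_0-p_0^2-\sigma)\int_\Sigma w^2d\hat A .$$

By (6), the coefficient on the right is

$$(q_0^2-\sigma)-(q_0-p_0)^2=\frac{N_0^2(1-N_0^2)}{v_0^2}>0.$$

The flux of $\lambda$ is $\int w\,d\hat A=4\pi$, so $\int w^2d\hat A\ge16\pi^2/(N_0^2A)$ by Cauchy–Schwarz. Substituting $v_0=(1-N_0^2)/2M_H$ from (4) gives (7).

If $B>0$, then $\det\hat B>p_0^2w^2$. So $\hat K>(p_0^2-\sigma)w^2\ge0$ by (10) and (6). Hence $\chi=2$, and (7) gives $0<\mathcal K<1$. By Cauchy's formula, $A$ is four times the mean area of the shadows. The planar isoperimetric inequality then gives $A\le C_E^2/\pi$, and (8) follows.

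For a Reissner–Nordström sphere of radius $R$ we have $v_0=1/R$ and $\mathcal K=N_0^2$, and equality holds. The ratio in (8) is then $1/(1-N_0^2)$, which tends to $1$ at the horizon. ∎

## 4 Hod function (axial symmetry, arbitrary shape)

Area cannot control the mass of nonconvex surfaces. For example, the equipotentials of the Zipoy–Voorhees metric [10] with $\delta=1/2$ have areas tending to zero at fixed mass. We therefore estimate lengths directly.

A *Weyl exterior* is an axisymmetric exterior with

$$g=e^{-2U}\left[e^{2k}(d\rho^2+dz^2)+\rho^2d\psi^2\right],\qquad N=e^U,\tag{11}$$

on the part $D$ of the half-plane $\rho\ge0$ outside a simple arc $\Gamma$ with both ends on the axis. Rotating $\Gamma$ gives $\Sigma$, and $U$ and $k$ vanish at infinity.

In this section gradients, capacities and the arc length $dl$ are Euclidean. In vacuum, $U$ is an axisymmetric harmonic function in flat space, and

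$$k_\rho=\rho(U_\rho^2-U_z^2),\qquad k_z=2\rho\,U_\rho U_z.\tag{12}$$

We use the customary circumferences

$$C_{\rm pol}=2\int_\Gamma e^{k-U}dl,\qquad C_{\rm eq}=2\pi\max_\Gamma\rho e^{-U},\qquad C=\max(C_{\rm pol},C_{\rm eq}).$$

**Theorem 2.** *(a) In a vacuum Weyl exterior, suppose that either*

*(i) $\Sigma$ is an equipotential, of any shape, or*

*(ii) $\Sigma$ is attractive and $z$ is monotone along $\Gamma$.*

*Then*

$$C_{\rm eq}\,\exp\!\left(1+\frac{C_{\rm pol}}{4eM}\right)\ge4\pi^2M.\tag{13}$$

*In particular $C>7.37M$, and so $H>0.586$.*

*(b) In a charged Weyl exterior with $|Q|\le M$, every equipotential $\Sigma$ satisfies $C>2\pi M_H$, that is, $H>1/2$.*

The function $\rho$ is $N$ times the radius of the rotation orbit. Monotonicity of $z$ says that $\partial_n\rho\ge0$. Case (ii) therefore contains every convex attractive surface of revolution, as well as dumbbells and thin spindles.

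The idea of the proof is to test the field equation against a fixed potential. The negative Dirichlet term that results is then absorbed by $k$.

### 4.1 A test potential

We use the potential of a finite Mestel disc [15]. Put $b=\pi M$, and for $\zeta\ge0$ define

$$F(\rho,\zeta)=\ln2b-\frac2\pi\int_0^\infty\frac{\operatorname{Si}(b\kappa)}{\kappa}J_0(\kappa\rho)\,e^{-\kappa\zeta}\,d\kappa .$$

It tends uniformly to $\ln2b$ at infinity. Write $f(\rho)=F(\rho,0)$. Integration by parts and Weber's discontinuous integral give

$$\omega(\rho):=\rho f'(\rho)=\frac2\pi\int_0^\infty\frac{\sin b\kappa}{\kappa}J_0(\kappa\rho)\,d\kappa=\begin{cases}1,&\rho\le b,\\[2pt] \frac2\pi\arcsin\frac b\rho,&\rho>b.\end{cases}$$

Thus $\omega$ is nonincreasing, with values in $(0,1]$. Since $\int_b^\infty\omega\,d\rho/\rho=\ln2$, we have $f=\ln\rho$ for $\rho\le b$, and $f\le\ln\rho$ everywhere.

Parseval's identity for the Hankel transform gives

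$$\iint_{\zeta>0}|\nabla F|^2\rho\,d\rho\,d\zeta=\frac{4b}{\pi^2}\int_0^\infty\frac{\operatorname{Si}^2x}{x^2}\,dx=\frac{4b}\pi=4M.\tag{14}$$

Here we used

$$\int_0^\infty\frac{\operatorname{Si}^2x}{x^2}\,dx=2\int_0^1\frac{dt}{t}\int_0^\infty\frac{\sin tx\,\sin x}{x^2}\,dx=\pi .$$

### 4.2 The vacuum case

In both cases of (a), $\partial_nU\ge0$ on $\Gamma$. The maximum principle and Hopf's lemma then give $U\le0$ in $D$.

Let $[z_-,z_+]$ be the range of $z$ on $\Gamma$. Let $\rho_*(z)$ be the largest value of $\rho$ on $\Gamma$ at height $z$, and put $\rho_m=\max_\Gamma\rho$ and $R=C_{\rm eq}/2\pi$. A star denotes evaluation at $(\rho_*(z),z)$.

Define $\varphi=f(\rho)$ in the slab $z_-\le z\le z_+$. Outside the slab, define $\varphi=F(\rho,\zeta)$, where $\zeta$ is the distance to the slab. In case (i), replace $\varphi$ by $\max(\varphi,f(\rho_m))$. This does not increase the energy (14) or change the limit at infinity. In both cases,

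$$\varphi-U\le\ln R\quad\text{on }\Gamma .$$

The measure $\rho\,\partial_nU\,dl$ on $\Gamma$ is nonnegative and has total mass $2M$. Green's formula, applied to $U$ and $\varphi-U$, gives

$$I:=\iint_D\left(\nabla U\cdot\nabla\varphi-|\nabla U|^2\right)\rho\,d\rho\,dz\ \ge\ 2M\ln\frac{2b}{R}.\tag{15}$$

In case (ii), $\varphi$ has logarithmic singularities at the two poles. They contribute nothing, because $\nabla U$ is bounded and both $\nabla\varphi$ and the boundary values of $\varphi$ are integrable there.

We bound $I$ from above on three parts of $D$.

*Outside the slab.* The integrand is at most $\frac14\rho|\nabla\varphi|^2$. By (14), the two half-spaces together contribute at most $2M$.

*In the slab, where $\rho<\rho_*(z)$.* In case (ii) this part of $D$ has measure zero. In case (i) we have $\nabla\varphi=0$ there, so its contribution is nonpositive.

*On the rays $\rho>\rho_*(z)$.* Put $\rho_1=\rho_m$ in case (i) and $\rho_1=\rho_*(z)$ in case (ii). Since $\omega'\le0$ and $U\le0$,

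$$\int_{\rho_*}^\infty\rho\,\varphi_\rho U_\rho\,d\rho=-\omega(\rho_1)U(\rho_1,z)-\int_{\rho_1}^\infty\omega'U\,d\rho\ \le\ -U(\rho_1,z)\ \le\ -U_* .$$

In case (i) the last step uses $U\ge U_0$. Next, integrating (12) along the ray gives

$$-\int_{\rho_*}^\infty|\nabla U|^2\rho\,d\rho\ \le\ -\int_{\rho_*}^\infty(U_\rho^2-U_z^2)\rho\,d\rho=k_*.\tag{16}$$

So each ray contributes at most $k_*-U_*$.

Adding the three parts and using $x\le e^{x-1}$, we find

$$2M\ln\frac{2\pi M}{R}\le2M+\int_{z_-}^{z_+}(k_*-U_*)\,dz\le2M+\frac1e\int_\Gamma e^{k-U}dl=2M+\frac{C_{\rm pol}}{2e}.$$

This is (13). The ratio $y=C/M$ therefore satisfies

$$1+\ln y+\frac{y}{4e}\ge\ln4\pi^2>3.6757.$$

The left side is increasing in $y$ and is below $3.6753$ at $y=7.37$. This proves (a).

### 4.3 The charged case

By (5) and (11), $\lambda$ is harmonic in flat space, and $k$ satisfies (12) with $U$ replaced by $-\sqrt\sigma\,\lambda$. Choose the unit of length so that $\lambda_0=1$. The flat body bounded by $\Gamma$ then has capacity $1$. Put $\tau=\sqrt\sigma$ and

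$$\hat C=N_0C=\max\left(2\int_\Gamma e^kdl,\ 2\pi\rho_m\right).$$

By (4) and (6), $S=v/N$ satisfies $dS/d\lambda=qS$. Hence $S''=\sigma S$, with $S(0)=0$ and $S'(0)=1$. Therefore (4) gives

$$N_0M_H<\frac{N_0}{2v_0}=\frac{\tau}{2\sinh\tau},$$

where $\tau/\sinh\tau$ is read as $1$ at $\tau=0$. It suffices to prove that

$$\hat C>\frac{\pi\tau}{\sinh\tau}.\tag{17}$$

*Suppose $\tau\ge1$.* The potential $-\tau\lambda$, with the same $k$, defines a vacuum Weyl exterior of mass $\tau$ and circumference $e^\tau\hat C$. Part (a) gives

$$\hat C>7.37\,\tau e^{-\tau}\ge\frac{7.37(1-e^{-2})}{2}\,\frac{\tau}{\sinh\tau}>\frac{\pi\tau}{\sinh\tau}.$$

*Suppose $\tau\le1$ and (17) fails.* Then $\hat C\le\pi$, so $\rho_m\le1/2$. Put $2a=z_+-z_-$. Since $\iint_D|\nabla\lambda|^2\rho\,d\rho\,dz=2$, Eq. (16) gives $\int k_*dz\ge-2\tau^2$. By Jensen's inequality,

$$\hat C\ge4a\,e^{-\tau^2/a}.$$

The right side increases with $a$. The function $e^{-\tau^2/1.4}\sinh\tau/\tau$ decreases with $\tau$, because $\coth\tau-1/\tau\le\tau/3$, and it exceeds $0.575$ at $\tau=1$. Since $5.6\times0.575>\pi$, the inequality $a\ge1.4$ would imply (17). Hence $a<1.4$.

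The flat body therefore lies in a cylinder of radius $1/2$ and height $2.8$. The surface at distance $t$ from this cylinder has area

$$A(t)=4\pi\left[t^2+\left(1.4+\tfrac\pi4\right)t+0.825\right]\le4\pi(t+0.49)(t+1.7).$$

Dirichlet's principle with test functions of $t$, which is Szegő's method of parallel surfaces [16], gives

$$\frac1{\rm capacity}\ge\int_0^\infty\frac{4\pi\,dt}{A(t)}\ge\frac{\ln(1.7/0.49)}{1.21}>1.02 .$$

This contradicts the capacity being $1$, and proves (b). ∎

## 5 Two classes of Weyl exteriors with small hoops

The following examples show how far Theorem 2(a) can be improved. Each can be extended smoothly over the interior of $\Sigma$ with $N>0$, which gives a static spacetime without a horizon. We claim no energy condition for these interiors.

**Theorem 3.** *Consider vacuum Weyl exteriors with $z$ monotone along $\Gamma$.*

*(a) Among those with attractive $\Sigma$, $\inf C/M\le\sqrt{32\pi}$. In particular, $H$ can be smaller than $0.8$.*

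*(b) If attraction is not required, $\inf C/M=0$.*

### 5.1 Surfaces close to a Schwarzschild horizon

Use spheroidal coordinates $\rho^2=(x^2-1)(1-y^2)$ and $z=xy$, with $y=\cos\theta$. Let $u(y)=\sum c_lP_l(y)$ be a polynomial with $u(\pm1)=0$, and let $\mathcal Q_l$ be the Legendre functions of the second kind. Take

$$U=U_S+\epsilon\sum c_l\,\mathcal Q_l(x)P_l(y),\qquad U_S=-\mathcal Q_0(x),\qquad \epsilon=\frac1{\mathcal Q_0(x_0)},$$

with $\Gamma=\{x=x_0\}$. The subscript $S$ refers to the Schwarzschild solution of unit mass. As $x_0\downarrow1$, we have $\epsilon\to0$ and $M=1-\epsilon c_0\to1$.

Near $x=1$,

$$\mathcal Q_l=\mathcal Q_0+O(1),\qquad (x^2-1)\mathcal Q_l'=-1+O\big((x-1)\mathcal Q_0\big).$$

On $\Gamma$ this gives

$$U-U_S=u+O(\epsilon),\qquad U_y=u'+O(\epsilon),\qquad G:=(x^2-1)U_x=1-\epsilon u+O(x_0-1).$$

In particular $G>0$ for $x_0$ near $1$, so $\Sigma$ is attractive.

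In these coordinates (12) gives

$$(k-k_S)_y=\frac{y(G^2-1)-y(x^2-1)(1-y^2)U_y^2+2x(1-y^2)GU_y}{x^2-y^2}.$$

Both $|u|$ and $x_0-1$ are $O(x_0^2-y^2)$. The right side is therefore uniformly bounded on $\Gamma$, and it tends to $2u'$ for $|y|<1$. Since $k=k_S=0$ at the poles, $k-k_S\to2u$ uniformly. The metric of $\Sigma$ thus tends to

$$4\left(e^{2u}d\theta^2+e^{-2u}\sin^2\theta\,d\psi^2\right),$$

which has the form of a distorted horizon [17].

Put $s=\sqrt{2/\pi}$. Let $\eta(\theta)\in[0,1]$ be continuous, equal to $1$ at the poles, and supported close to them. Choose $u$ uniformly close to $\ln\max(s^{-1}\sin\theta,\eta)$. Up to arbitrarily small errors, the limiting circumferences satisfy

$$C_{\rm eq}\le4\pi s=\sqrt{32\pi},\qquad C_{\rm pol}\le\frac8s=\sqrt{32\pi}.$$

This proves (a).

### 5.2 Alternating rods

Divide $[0,1]$ into an even number of intervals of small length $h$. Let $\delta(z)$ alternate between $7/6$ and $-1/6$ on them, and vanish elsewhere. Take

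$$U=-\frac12\int\frac{\delta(z')\,dz'}{\sqrt{\rho^2+(z-z')^2}},\qquad M=\frac14 .$$

Let $\Gamma$ be the curve at distance $\rho_0=h^3$ from the segment $[0,1]$ of the axis. A small smoothing at the rims of its two caps affects none of the estimates. Below, $c$ denotes constants independent of $h$ and $z$.

Put $\alpha=\rho U_\rho$ and $\beta=\rho U_z$. On the cylindrical part of $\Gamma$, Eq. (12) gives

$$-U=\int_{\rho_0}^\infty\alpha\,\frac{d\rho}\rho,\qquad k-U=\int_{\rho_0}^\infty(\alpha-\alpha^2+\beta^2)\,\frac{d\rho}\rho.\tag{18}$$

The functions $\alpha$ and $\beta$ are the convolutions of $\delta$ with the kernels

$$\frac{\rho^2}{2(\rho^2+z^2)^{3/2}}\qquad\text{and}\qquad\frac{\rho z}{2(\rho^2+z^2)^{3/2}}.$$

The first kernel has integral $1$, so $\alpha\le7/6$. Both kernels have total variation at most $c/\rho$.

If $\Delta_j$ is the jump of $\delta$ at $jh$, then also

$$\beta=-\frac12\sum_j\frac{\Delta_j\,\rho}{\sqrt{\rho^2+(z-jh)^2}}.$$

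Here $|\Delta_j|\le4/3$, and the partial sums of the $\Delta_j$ are bounded. By Abel summation on each side of $z$, all terms except the nearest one contribute $O(\rho/h)$ in total.

Let $d$ be the larger of $\rho_0$ and the distance from $z$ to the nearest jump. We always have $\alpha-\alpha^2\le1/4$. There are four ranges of $\rho$.

1. For $\rho\ge1$, we have $|\alpha|+|\beta|\le c/\rho$.
2. For $h\le\rho\le1$, note that $\delta-\frac12\mathbf 1_{[0,1]}$ has a compactly supported primitive bounded by $h$. Hence $\alpha\le\frac12+ch/\rho$ and $|\beta|\le\frac14+ch/\rho$. So $\alpha-\alpha^2+\beta^2\le\frac5{16}+ch/\rho$.
3. For $d\le\rho\le h$, we have $|\beta|\le\frac23+c\rho/h$. So $\alpha-\alpha^2+\beta^2\le\frac{25}{36}+c\rho/h$.
4. For $\rho_0\le\rho<d$, we have $\alpha=\delta(z)+O(\rho/d)$ and $\beta=O(\rho/d)$. Both values of $\delta$ give $\delta-\delta^2=-\frac7{36}$. So $\alpha-\alpha^2+\beta^2\le-\frac7{36}+c\rho/d$.

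Inserting these bounds in (18) gives

$$\rho_0e^{-U}\le c\,\rho_0\,h^{-1/2}\left(\frac h{\rho_0}\right)^{7/6}=c\,h^{1/6},$$

$$e^{k-U}\le c\,h^{-5/16}\left(\frac hd\right)^{25/36}\left(\frac{\rho_0}d\right)^{7/36}=c\,h^{11/144}\left(\frac hd\right)^{8/9}.$$

Since $8/9<1$, the integral $\int_0^1(h/d)^{8/9}dz$ is bounded independently of $h$.

On the caps, $|\nabla U|\le c/\rho_0$ and $|\nabla k|=\rho|\nabla U|^2\le c/\rho_0$. There $U$ and $k$ differ by at most $c$ from their values at the rims. The caps therefore obey the same bound on $\rho e^{-U}$, and they add at most $ch$ to the length. Hence

$$C_{\rm eq}\le c\,h^{1/6},\qquad C_{\rm pol}\le c\,h^{11/144},$$

while $M=1/4$ for all $h$. This proves (b). ∎

## 6 The spherical case and the Fan–Wang solutions

Consider an asymptotically flat metric

$$-f\,dt^2+\frac{dr^2}{f}+r^2d\Omega^2,\qquad f=1-\frac{2m(r)}{r},$$

with energy density $\varrho$. Einstein's equations give the textbook relation $m'=4\pi r^2\varrho$. Subtracting the exterior energy from $M$ therefore leaves the Misner–Sharp mass $m(R)$, and

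$$H=\frac1{1-f(R)}.$$

For positive enclosed mass, $H\le1$ is thus equivalent to $f(R)\le0$, whatever the matter model. This accounts for the affirmative tests in [4]. Inequality (8) extends this identity to nonspherical Einstein–Maxwell exteriors, with the sphere as a case of equality.

It also shows that the violation reported in Sec. 5 of [4] cannot occur. Equation (36) there omits a factor $x^\mu$. In the notation of [4], with $M_{\rm Sch}=0$, the correctly rescaled metric function is

$$1-\frac{x^{\mu-1}}{s(1+x)^\mu}.$$

For $\mu>1$ its critical values are $x_c=\mu-1$ and $s_c=(\mu-1)^{\mu-1}/\mu^\mu$, both positive. These solutions have horizons for $s\le s_c$, in agreement with [5].

## 7 Conclusions

Hod's inequality holds without symmetry, and with its exact constant, for attractive strictly convex equipotentials of static Einstein–Maxwell exteriors. For Weyl exteriors it holds up to an explicit factor on equipotentials of every shape, provided $|Q|\le M$. In vacuum it also holds up to such a factor on attractive surfaces along which $z$ is monotone.

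For this last class, the best constant $\beta_*$ in $C\ge\beta_*M$ satisfies

$$7.37<\beta_*\le\sqrt{32\pi}\approx10.03 .$$

The value $4\pi$ therefore fails for polar and equatorial hoops. This is consistent with Theorem 1, which assumes a convex equipotential and measures hoops in all directions. If attraction is dropped, a static vacuum field of fixed mass can surround an arbitrarily small surface.

We have not determined $\beta_*$. We have also not treated nonspherical exteriors of nonlinear electrodynamics, or the converse half of Thorne's conjecture. Whether Theorem 1 extends to convex attractive surfaces that are not equipotentials remains open.
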